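\documentclass{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\NFuk}{NFuk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\qobs}{q-obs}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Rb}{\overline{\mathcal R}}
\newcommand{\Sbar}{\overline{\mathcal S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The global Fukaya category over spheres]{The global Fukaya category over spheres: quantum characteristic classes, a trace formula and applications}
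\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savelyev constructed a homotopy coherent action of $\Ham(M)$ on the Fukaya category of a closed monotone symplectic manifold $M$, and proved that it detects the Hamiltonian $S^2$ fibrations over $S^4$. We treat every $M$ and every sphere $S^k$, $k\geq 3$. The resulting invariant of a fibration depends only on its quantum characteristic class, and its value on a Lagrangian is the closed-open image of that class. We also prove a trace formula tying the quantum class to classical characteristic numbers. It follows that a Hamiltonian $\CP^n$ fibration over $S^k$ has trivial global Fukaya category exactly when one characteristic number vanishes. Further applications concern Hamiltonian $SU(2)$ actions, coadjoint orbits and toric Fano manifolds.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,\omega)$ be a closed connected symplectic manifold with $[\omega]=\kappa c_1(M)$, $\kappa>0$, and let $\Ham(M)$ be its group of Hamiltonian diffeomorphisms. A class $a\in\pi_k(B\Ham(M))$ determines a Hamiltonian fibration
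$$M\hookrightarrow P\to S^k.$$
Savelyev \cite{I} assembles the Fukaya categories of the fibers into a fibration of $\infty$-categories, the \emph{global Fukaya category} of $P$. Universally, this is classified by a map
$$cl:B\Ham(M)\to(\mathbb S,\NFuk(M))$$
to the component of the $A_\infty$ nerve of $\Fuk(M)$ in the space $\mathbb S$ of $\infty$-categories. It realizes an action predicted by Teleman \cite{Tel}; Oh and Tanaka \cite{OT} have a parallel construction for wrapped Fukaya categories. The main theorem of \cite{II} says that $cl_*$ is injective when $M=S^2$ and $k=4$. The recent version \cite{IIb} treats the same case, and we know of no other computation with $k\geq3$.

An older invariant of $P$ is its \emph{quantum characteristic class} $\Psi(a)\in QH^{2-k}(M)$, the parametric Seidel element of \cite{QCC}. Whether $cl$ recovers $\Psi$ is left open in \cite[Section 1.3]{I}. To compare them, note that an object $L$ gives two maps to its Floer cohomology. One is the closed-open ring homomorphism $CO_L:QH^*(M)\to HF^*(L,L)$. The other is evaluation of autoequivalences at $L$ (Appendix \ref{app}),
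$$ev_L:\pi_k(\mathbb S,\NFuk(M))\to HF^{2-k}(L,L),\qquad k\geq3.$$

\begin{theorem}\label{thm:main}
Let $k\geq3$ and $a\in\pi_k(B\Ham(M))$.
\begin{enumerate}
\item For every object $L$ of $\Fuk(M)$, $\ ev_L(cl_*a)=\pm CO_L(\Psi(a))$.
\item If $\Psi(a)=0$ then $cl_*a=0$.
\end{enumerate}
\end{theorem}

For projective spaces we can then find the kernel of $cl_*$ exactly, although the homotopy groups of $\Ham(\CP^n)$ are not known for $n\geq3$. Let $x\in H^2(P;\mathbb Z)$ extend the hyperplane class. Put $\nu(a)=\int_Px^{n+d}$ if $k=2d$, and $\nu(a)=0$ if $k$ is odd.

\begin{theorem}\label{thm:CPn}
Let $n\geq1$ and $k\geq3$, and let $\Fuk(\CP^n)$ contain a non-zero object, for instance the Clifford torus. The kernel of
$$cl_*:\pi_k(B\Ham(\CP^n))\to\pi_k(\mathbb S,\NFuk(\CP^n))$$
is $\{a:\nu(a)=0\}$. The image is infinite cyclic for $k=4,6,\ldots,2n+2$, and is zero otherwise. On $\pi_k(BPU(n+1))$ the kernel is the torsion subgroup.
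\end{theorem}

The case $n=1$, $k=4$ is the theorem of \cite{II}, which we do not use. An analogue of Theorem \ref{thm:main} for loops, that is for $k=2$, is due to Charette and Cornea \cite{CC}; see also \cite[Section 10c]{Sei} and \cite{Ton}.

\begin{remark}
For $k\geq3$ the target of $cl_*$ is a rational vector space, by Proposition \ref{prop:rational}. So torsion always lies in the kernel. It also follows that $cl_*$ is not onto for $M=S^2$ and $k=4$, contrary to the expectation in \cite[Remark 1.2]{II}.
\end{remark}

\subsection{A trace formula}
To apply Theorem \ref{thm:main} we must decide when $\Psi(a)$ vanishes. Let $k=2d\geq4$. Then $H^*(P;\Q)$ is a free module over $H^*(S^{k};\Q)=\Q[\epsilon]/\epsilon^2$, and it agrees with $H^*(M;\Q)$ in degrees below $k$. For $h\in H^{k}(P;\Q)$, write $\tau(h)\epsilon$ for the trace of cup product with $h$ on this module. All traces in this paper are ordinary traces, with no sign on odd classes. If $M$ has no odd cohomology, $\tau(h)$ is the Miller--Morita--Mumford number $\int_Pe(T^{vert}P)\,h$. Put $c=c_1(T^{vert}P)$, and let $m_y$ denote quantum multiplication by $y$ on $QH^*(M)$.

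\begin{theorem}\label{thm:trace}
Let $g\in QH^{2d-2}(M)$ involve no negative power of the Novikov variable, and let $g_0\in H^{2d-2}(M;\Q)$ be its constant term. Then
$$\tau(c\,g_0)=-d(d-1)\tr\big(m_{\Psi(a)}m_g\big).$$
In particular, if $\tau(c\,g_0)\neq0$ for some $g_0$, then $\Psi(a)$ is not nilpotent.
\end{theorem}

For projectivized vector bundles, Savelyev \cite{Bott} had related $\Psi$ to Chern classes by means of Bott periodicity. Our formula agrees with his count.

\subsection{Actions of compact groups}
\begin{theorem}\label{thm:groups}
Let a compact connected semisimple group $G$ act on $M$ by Hamiltonian diffeomorphisms, with finite kernel, and let $a\in\pi_k(BG)$ have infinite order. Then $\Psi(a)$ is not nilpotent in each of the following cases.
\begin{enumerate}
\item $G$ is simple and $k=4$. Here $M$ is arbitrary.
\item The action is transitive, that is, $M$ is a coadjoint orbit.
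\item $M$ is toric, and $G=SU(m)$ acts by its standard representation on $m$ homogeneous coordinates of the same degree.
\end{enumerate}
\end{theorem}

Case (1) is a quantum counterpart of results of Reznikov \cite{Rez} and K\k{e}dra--McDuff \cite{KM}, and like them it rests on a sum of squares. In case (2) the closest result is Chow's \cite{Chow}. From the leading terms of $\Psi$, he bounds the dimension of the kernel of $\pi_*(G)\otimes\Q\to\pi_*(\Ham(M))\otimes\Q$ by the semisimple rank of the stabilizer. By (2) this kernel is zero. For generic orbits see \cite{GKT}.

To return to the Fukaya category we need Lagrangians. Say that $\Fuk(M)$ has \textbf{\emph{full support}} if every homogeneous element of $QH^*(M)$ killed by all the maps $CO_L$ is nilpotent.

\begin{corollary}\label{cor:groups}
Let $k\geq3$.
\begin{enumerate}
\item In the cases of Theorem \ref{thm:groups}, if $\Fuk(M)$ has full support then the kernel of $\pi_k(BG)\to\pi_k(\mathbb S,\NFuk(M))$ is the torsion subgroup. Full support holds for every toric Fano manifold, if the monotone torus fiber with all its rank one complex local systems is admitted.
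\item Let $M$ be simply connected and spin, and let $\Fuk(M\times\overline M)$ contain the diagonal. For the action on the first factor, the kernel of
$$\pi_k(B\Ham(M))\to\pi_k(\mathbb S,\NFuk(M\times\overline M))$$
equals $\ker\Psi$. In particular, for every compact connected semisimple $G$, the action on $\Fuk(G/T\times\overline{G/T})$ kills only the torsion in $\pi_k(BG)$.
\end{enumerate}
\end{corollary}

We do not prove full support for general coadjoint orbits, so for them part (1) is conditional. For Grassmannians one known Lagrangian already gives the following.

\begin{theorem}\label{thm:Gr}
Let $\Fuk(Gr(r,n))$ contain the monotone Gelfand--Cetlin torus with its rank one complex local systems. If $2\leq d\leq n$ and $n$ does not divide $r(d-1)$, then
$$\mathbb Z=\pi_{2d}(BSU(n))\to\pi_{2d}(\mathbb S,\NFuk(Gr(r,n)))$$
is injective. This covers $d=2$ for all $0<r<n$, and all $d$ when $\gcd(r,n)=1$.
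\end{theorem}

\subsection{The first quantum obstruction}
Let $K(P)$ be the maximal Kan sub-fibration of the global Fukaya category. Following \cite{II}, $\qobs(P)$ is the least dimension of a skeleton of the base over which $K(P)$ has no section. It is shown there to be $4$ for non-trivial $S^2$ fibrations over $S^4$.

\begin{corollary}\label{cor:qobs}
For $P\to S^k$, $k\geq3$, the fibration $K(P)$ has a section through $L$ if and only if $CO_L(\Psi(a))=0$. So $\qobs(P)=\infty$ if such an object exists, and $\qobs(P)=k$ otherwise.
\end{corollary}

\tableofcontents

\section{Outline}\label{sec:outline}
Over a sphere, the global Fukaya category is governed by a single Hochschild cocycle $\theta$. We explain this in Section \ref{sec:algebra}, and express $\theta$ through $\Psi(a)$ in Sections \ref{sec:families} and \ref{sec:finish}. The trace formula is proved in Section \ref{sec:trace}, which uses no Fukaya categories. The applications follow in Sections \ref{sec:CPn} and \ref{sec:groups}. We take as given the construction of \cite{I}, and the transversality, compactness, orientation and gluing theorems of monotone Floer theory \cite{Sei,She,MS}.

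\subsection{Conventions}
Fix a field $\K$ of characteristic zero. The objects of $\Fuk(M)$ may be any non-empty $\Ham(M)$-invariant class of closed connected oriented spin monotone Lagrangians $L$, with $\pi_1(L)\to\pi_1(M)$ trivial, carrying rank one $\K$-local systems. In \cite{I,II} one has $\K=\Q$ and trivial local systems. Allowing others only weights the same counts by holonomy. As usual, there are no morphisms between objects with different Maslov two disk counts $w(L)$. An object is \emph{non-zero} if $HF(L,L)\neq0$.

The category is $\mathbb Z_2$-graded, and is read as a $2$-periodic $\mathbb Z$-graded category when we take its nerve \cite{Fao}. Thus an $n$-simplex of the nerve consists of objects $X_0,\ldots,X_n$ and elements $f_J\in\hom^{2-|J|}(X_{\min J},X_{\max J})$, for $J\subset[n]=\{0,\ldots,n\}$ with $|J|\geq2$, such that
\begin{equation}\label{eq:nerve}
\mu^1f_J=\sum_{i}\pm f_{J-i}+\sum_{s\geq2}\sum\pm\mu^s(f_{J_1},\ldots,f_{J_s}).
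\end{equation}
Here $i$ runs over the inner elements of $J$, and the last sum is over the ways to cut $J$ into $s$ consecutive pieces sharing their end points.

We set $QH^*(M)=H^*(M;\Q)\otimes\Lambda$, where $\Lambda\subset\Q[q^{\pm1}]$ is spanned by the $q^{c_1(A)}$, $A\in\pi_2(M)$, and $\deg q=2$. The map $CO_L$ sets $q=1$.

\subsection{The functor $F$}
Let $\Delta(X)$ be the category of smooth simplices $\Sigma:\Delta^n\to X$ in the base of a Hamiltonian fibration $P$. In \cite{I} one finds functors $F^{raw}$ and $F$ from $\Delta(X)$ to $A_\infty$ categories, with the following properties.
\begin{itemize}
\item[(F1)] An object of $F^{raw}(\Sigma)$ is a pair $(L,i)$, with $L$ an object in the fiber over the vertex $i$. We call $i$ its \emph{label}. A face of $\Sigma$ gives a full subcategory, whose inclusion is a quasi-equivalence.
\item[(F2)] On objects with labels $\ell=(\ell_0,\ldots,\ell_m)$, $m\geq2$, the operation $\mu^m$ counts rigid pairs of a disk with $m+1$ boundary punctures and a holomorphic section of $(\Sigma\circ u_\ell)^*P$ over it. The map $u_\ell$ takes the universal disk to the face spanned by $\ell$. It sends boundary arcs to the corresponding vertices, and ends and gluing necks to the corresponding edges. On a component of a broken disk with labels $\ell'$ it equals $u_{\ell'}$. The perturbation data, namely Hamiltonian connections and fiberwise almost complex structures, are regular and are consistent with gluing and with faces.
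\item[(F3)] Over a constant simplex the morphism complexes and operations are those of the Fukaya category of the fiber, whatever the labels. This holds for $F^{raw}$ and for $F$.
\item[(F4)] $F(\Sigma)$ is strictly unital. It is obtained from $F^{raw}(\Sigma)$ by an $A_\infty$ isomorphism $\Phi_\Sigma$ with $\Phi^1_\Sigma=id$, natural in $\Sigma$.
\end{itemize}
For $\ell=(0,\ldots,n)$, the map $u_\ell$ has degree $\pm1$ over the interior of $\Delta^n$. This is clear for $n=2$. It follows in general by computing the degree on the boundary, since the part of the boundary lying over the interior of the face $[n-1]$ is contained in one copy of the universal disk for $n-1$.

The functor $NF$ takes all arrows to equivalences, and so induces a map $X\simeq|\Delta(X)|\to\mathbb S$. This is the classifying map of the global Fukaya category $\operatorname{hocolim}NF$, cf. \cite{IIb}. For $X=S^k$ it represents $cl_*a$.

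\subsection{The class $\Psi(a)$}\label{sec:Psi}
Identify the fiber of $P$ over $x_0\in S^k$ with $M$. Let $B=S^{k-2}$, and let $\pi:B\times S^2\to S^k$ be a smooth map of degree one, equal to $x_0$ near $B\times\{\infty\}\cup\{b_0\}\times S^2$. Choose generic perturbation data on $E=\pi^*P$. Let $\mathcal M_j$ be the space of pairs $(b,\sigma)$, where $\sigma$ is a holomorphic section of $E$ over $\{b\}\times S^2$ of vertical Chern number $j$. Evaluation at $\infty$ is a pseudocycle in $M$, and
$$\Psi(a)=\sum_jPD[\mathcal M_j\to M]\,q^j\in QH^{2-k}(M).$$
The powers of $q$ lie in $\Lambda$, because $E$ is trivial over each $\{b\}\times S^2$. We may replace $B$ by any closed connected oriented manifold with a degree one map to $S^{k-2}$. Indeed, pulling back the data by a generic such map replaces each solution by solutions of total sign one.

\section{Algebraic description of the obstruction}\label{sec:algebra}
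Fix $k\geq3$. Let $\Sigma:\Delta^k\to S^k$ have degree one and be equal to $x_0$ near $\partial\Delta^k$, and let $\Sigma_0$ be the constant $k$-simplex at $x_0$. These two simplices have the same proper faces. Write $\mathcal C=NF(x_0)$.

\subsection{Full chains}
In $F(\Sigma)$ and $F(\Sigma_0)$, keep only the morphisms $(L,i)\to(L',j)$ with $i\leq j$. We get two $A_\infty$ structures $\mu_\Sigma$ and $\mu_0$ on the same objects and morphism spaces. A composable chain now has labels $\ell_0\leq\ldots\leq\ell_m$. Call the chain, or the sequence $\ell$, \textbf{\emph{full}} if every element of $[k]$ occurs in it. By (F1), $\mu_\Sigma=\mu_0$ on chains that are not full.

Split $\ell$ into an inner sequence $(\ell_i,\ldots,\ell_j)$ and an outer sequence $(\ell_0,\ldots,\ell_i,\ell_j,\ldots,\ell_m)$. If the inner one is full, the outer one contains only $0$ and $k$. Hence:
\begin{equation}\label{eq:star}
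\text{at most one of the two is full, and if one is full then so is $\ell$.}
\end{equation}
Let $\mathfrak C$ be the space of Hochschild cochains for $\mu_0$ that vanish on all chains that are not full. By \eqref{eq:star} it is preserved by the Hochschild differential $\delta$, and inserting one element of $\mathfrak C$ into another gives zero. Also, no chain contains two disjoint full subchains. So the $A_\infty$ equations become linear. The difference
$$\theta=\mu_\Sigma-\mu_0\in\mathfrak C$$
is a cocycle, and for $\eta\in\mathfrak C$ of the appropriate parity,
\begin{equation}\label{eq:functor}
id+\eta\text{ is an $A_\infty$ functor from $\mu_0$ to $\mu_\Sigma$}\iff\theta=-\delta\eta.
\end{equation}
The same construction for $F^{raw}$ gives $\theta^{raw}\in\mathfrak C^{raw}$.

The shortest full sequence is $(0,\ldots,k)$, so on chains with these labels any cocycle $\xi$ of $\mathfrak C$ or $\mathfrak C^{raw}$ is a chain map. Let $e$ be a cocycle representing the unit of $L$, viewed as a morphism $(L,i-1)\to(L,i)$ for each $i$. Then
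$$\xi_L=[\xi(e,\ldots,e)]\in HF(L,L)$$
depends only on the cohomology class of $\xi$.

\begin{lemma}\label{lem:algebra}
We have $ev_L(cl_*a)=\pm\theta^{raw}_L$. If $\theta^{raw}$ is exact in $\mathfrak C^{raw}$, then $cl_*a=0$.
\end{lemma}
\begin{proof}
We first pass from $\theta^{raw}$ to $\theta$. The isomorphisms $\Phi_\Sigma$ and $\Phi_{\Sigma_0}$ agree on chains that are not full. Subtract their functor equations on a chain with labels $(0,\ldots,k)$. What remains says that $\Phi_\Sigma^k-\Phi_{\Sigma_0}^k$ is a chain homotopy between $\theta$ and $\theta^{raw}$ on such chains. So $\theta_L=\theta_L^{raw}$.

If $\theta^{raw}=-\delta\eta'$, then $\Phi_\Sigma\circ(id+\eta')\circ\Phi_{\Sigma_0}^{-1}$ has the form $id+\eta$ with $\eta\in\mathfrak C$. So $\theta=-\delta\eta$ by \eqref{eq:functor}. The cocycle $\theta$ is normalized, meaning that it vanishes when an input is an identity morphism. The standard deformation retraction onto normalized cochains \cite{Laz} is built from $\delta$ and the insertion of identities, and both preserve $\mathfrak C$. So $\eta$ can be chosen normalized, and then $id+\eta$ is strictly unital.

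Next we describe $cl_*a$. Define
$$\gamma:\partial\Delta^k\times\mathcal C\to NF(\Sigma),\qquad\big(\phi,(L_i,f_J)\big)\mapsto\big((L_i,\phi(i)),f_J\big),$$
where $\phi:[n]\to[k]$ is monotone and not onto. By (F1) and (F3) this is a simplicial map. Its adjoint is a sphere $\partial\Delta^k\to\Eq(\mathcal C,NF(\Sigma))\simeq\Aut(\mathcal C)$, where $\Eq$ is the Kan complex of equivalences.

This sphere represents $\pm cl_*a$ in $\pi_{k-1}\Aut(\mathcal C)$. Indeed, the principal fibration classified by $cl_*a$ is the homotopy colimit of $\Eq(\mathcal C,NF(\cdot))$. Its pull-back by $\Sigma$ is trivialized by mapping all the values to the value at the terminal simplex $\Sigma$. In this trivialization, $\gamma$ is the section over $\partial\Delta^k$ coming from the point $id$ of the fiber over $x_0$. So it is the clutching map.

If $\theta^{raw}$ is exact, the nerve of the strictly unital functor $id+\eta$ extends $\gamma$ over $\Delta^k\times\mathcal C$. Hence $cl_*a=0$.

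Finally, $ev_L(cl_*a)$ is represented up to sign by $\gamma|_{\partial\Delta^k\times\{L\}}$. This has $f_J=e$, the strict unit, for $|J|=2$, and $f_J=0$ for $|J|>2$. Replace $f_{[k]-1}=0$ by a cocycle $z$. This changes the homotopy class by $\pm[z]$, by the description of $\pi_{k-1}$ in Appendix \ref{app}. With $f_{[k]}=0$, equation \eqref{eq:nerve} for $J=[k]$ becomes
$$0=\pm z\pm\mu^k_\Sigma(e,\ldots,e).$$
Since $k\geq3$ we have $\mu_0^k(e,\ldots,e)=0$. So the sphere can be filled for $z=\pm\theta(e,\ldots,e)$, and its original class was $\pm\theta_L$.
\end{proof}

\subsection{The main lemma and its consequences}
\begin{lemma}\label{lem:main}
There is a linear map $\mathcal{CO}:H^*(M;\K)\to H^*(\mathfrak C^{raw})$ such that $\mathcal{CO}(y)_L=\pm CO_L(y)$ for all $L$ and all $y$ of pure parity, and
$$[\theta^{raw}]=\pm\,\mathcal{CO}\big(\Psi(a)|_{q=1}\big).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
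Combine Lemmas \ref{lem:algebra} and \ref{lem:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qobs}]
The fibration $K(P)$ is associated to the principal $\Aut(\mathcal C)$ fibration above. So its connecting homomorphism, based at $L$, takes the generator of $\pi_k(S^k)$ to $\pm ev_L(cl_*a)$. A section through $L$ exists exactly when this class vanishes.
\end{proof}

\section{Towards the proof of Lemma \ref{lem:main}: families of disks}\label{sec:families}
For a full sequence $\ell$, let $\Sbar_\ell\to\Rb_\ell$ be the universal stable disk with boundary arcs labeled by $\ell$, with marked points and nodes filled in. For $\ell=(0,\ldots,k)$ we drop the subscript, so that $\Rb$ is a ball of dimension $k-2$, with interior $\mathcal R$. Forgetting the inputs that lie between equal labels, and stabilizing, gives maps
$$\varphi:\Rb_\ell\to\Rb,\qquad\widetilde\varphi:\Sbar_\ell\to\Sbar.$$
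Each component of a fiber has its own sequence of labels, and by \eqref{eq:star} at most one component is full. A component survives under $\widetilde\varphi$ exactly when it has at least three distinct labels, and it then keeps its set of labels. So a fiber has a full component exactly when it lies over $\mathcal R$. On each stratum lying over $\mathcal R$, the map $\varphi$ is a submersion.

\begin{definition}
A \textbf{\emph{family}} $(B,\beta,v)$ consists of the following.
\begin{itemize}
\item A compact oriented $(k-2)$-manifold $B$ and a smooth map $\beta:B\to\Rb$, with $\partial B=\beta^{-1}(\partial\Rb)$. Over some neighborhood $V$ of $\partial\Rb$, the manifold $B$ is empty or is a copy of $V$.
\item For each full $\ell$, a smooth map $v_\ell:B\times_{\Rb}\Sbar_\ell\to S^k$. It equals $x_0$ near the boundary circles of the fibers and near all components that are not full. On a full component with labels $\ell'$ it equals $v_{\ell'}$.
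\end{itemize}
A \textbf{\emph{bordism}} of families is the same data on an oriented bordism $W$, which over $V$ is empty or is $V\times[0,1]$.
\end{definition}

A map $v$ as above for the shortest sequence alone \emph{induces} a family, by $v_\ell=v\circ\widetilde\varphi$.

Given a family, choose generic perturbation data on the fibrations $v_\ell^*P$, for each full chain of objects. We require them to be consistent with gluing, and to be the data of $F^{raw}(x_0)$ far out on the ends and on components that are not full. The choices form contractible spaces, so this can be done by induction on the length of $\ell$, as in \cite[Section 9]{Sei}. Counting rigid holomorphic sections, with parameter in $B\times_{\Rb}\Rb_\ell$, gives a cochain
$$\mathfrak n(B,\beta,v)\in\mathfrak C^{raw}.$$
The signs are those of the $A_\infty$ operations, with the orientation of $B$ in place of that of $\mathcal R$. By (F2), the maps $\Sigma\circ u_\ell$ form a family. With the perturbation data of $F^{raw}$,
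\begin{equation}\label{eq:difference}
\theta^{raw}=\mathfrak n(\Rb,id,\Sigma\circ u)-\mathfrak n(\Rb,id,x_0).
\end{equation}

\begin{lemma}\label{lem:bordism}
The cochains of bordant families differ by a coboundary in $\mathfrak C^{raw}$, for any choices of perturbation data.
\end{lemma}
\begin{proof}
Extend the data generically over $W$, subject to the same requirements. Let $\eta\in\mathfrak C^{raw}$ count the rigid solutions with parameter in $W\times_{\Rb}\Rb_\ell$, and consider the one-dimensional moduli spaces. Monotonicity and compactness of the parameter space bound the energy. No sphere or disk bubbles off, since removing it would lower the index by at least two and leave a solution in a regular moduli space of negative dimension.

The ends over the two boundary families of $W$ give the difference of the two cochains. At any other end the solution breaks into two pieces, one of which may be a strip. By \eqref{eq:star} at most one piece is full.

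Suppose that neither is. Then we are over $\partial\Rb\times[0,1]$, and both pieces solve the equations of $F^{raw}(x_0)$, which do not involve the parameter in $[0,1]$. The dimensions of their moduli spaces add up to $-1$, which regularity excludes.

So exactly one piece is full. It is counted by $\eta$, and the other piece by $\mu_0$. These are the terms of $\delta\eta$.
\end{proof}

Fix $r_0\in\mathcal R$, an interior point $z_0$ of the corresponding disk, and a small round disk $D$ about $z_0$. Identify $D/\partial D$ with $(S^2,\infty)$. The map $\pi$ of Section \ref{sec:Psi}, extended by $x_0$ outside $D$, induces a family $(S^{k-2},r_0,\pi)$ with $\beta$ constant.

\begin{lemma}\label{lem:pinch}
For a suitable orientation of $S^{k-2}$, the family $(\Rb,id,\Sigma\circ u)$ is bordant to the disjoint union of $(\Rb,id,x_0)$ and $(S^{k-2},r_0,\pi)$.
\end{lemma}
\begin{proof}
Let $u_*=u_{(0,\ldots,k)}$, and use the convexity of $\Delta^k$ to define
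$$v_\ell^t=\Sigma\big((1-t)\,u_\ell+t\,u_*\circ\widetilde\varphi\big),\qquad t\in[0,1].$$
Let $p\in\Sbar_\ell$ lie on a boundary circle or on a component that is not full. We claim that near $p$ both $u_\ell$ and $u_*\circ\widetilde\varphi$ take values close to one and the same proper face. Let $I$ be the set of labels adjacent to $p$ if $p$ is a boundary point, and the set of labels of its component otherwise. Near $p$ the map $u_\ell$ is close to the face spanned by $I$. There are three cases.
\begin{itemize}
\item If $|I|\geq3$, then $\widetilde\varphi(p)$ lies on a component with the same labels.
\item If $|I|=2$, then $\widetilde\varphi(p)$ is a marked point or node with adjacent labels $I$.
\item If $I=\{i\}$, then $\widetilde\varphi(p)$ lies on the closure of the arc labeled $i$. So both maps are close to an edge containing $i$.
\end{itemize}
In each case the claim follows from (F2).

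Now $\Sigma=x_0$ on a convex neighborhood of each proper face. So $v_\ell^t=x_0$ near $p$, and in particular $v^t_\ell$ extends smoothly over marked points, nodes and contracted components. The condition on full components holds because it holds for $u_\ell$ and for $\widetilde\varphi$. Thus $v^t$ is a bordism to the family induced by $v=\Sigma\circ u_*$.

Trivialize the universal disk over $\mathcal R$. Then $v$ is a compactly supported map from $\mathcal R$ to the space $Y\simeq\Omega^2S^k$ of compactly supported maps from the open disk to $(S^k,x_0)$. As $u_*$ has degree $\pm1$, the class of $v$ in $\pi_{k-2}(Y)=\mathbb Z$ is $\pm[\pi]$. Since $\mathcal R$ is contractible, the map $(id,v):\mathcal R\to\mathcal R\times Y$ is homotopic, with compact support, to the connected sum of $(id,x_0)$ and $(r_0,\pi):S^{k-2}\to\mathcal R\times Y$. This homotopy, followed by the trace of the connected sum, induces the required bordism.
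\end{proof}

\section{Completing the proof of Lemma \ref{lem:main}}\label{sec:finish}
By \eqref{eq:difference} and Lemmas \ref{lem:bordism} and \ref{lem:pinch}, the cocycle $\theta^{raw}$ is cohomologous to $\pm\mathfrak n(S^{k-2},r_0,\pi)$. In the latter family the full component of every fiber is identified with the disk $r_0$, and the fibration is trivial outside $D$.

Choose a regular Hamiltonian Floer datum on $M$, and let $CF$ be its Floer complex of contractible orbits over $\K$. Its cohomology is $H^*(M;\K)$, by \cite{PSS}. We make two counts.
\begin{itemize}
\item Attach a half-infinite cylinder to $\partial D$, carrying the Floer datum. Counting rigid pairs of $b\in S^{k-2}$ and a holomorphic section of $\pi(b,\cdot)^*P$ over this plane gives a cocycle $\psi\in CF$. Gluing on the cap that defines the inverse PSS map produces the moduli spaces of Section \ref{sec:Psi}. So $[\psi]=\pm\Psi(a)|_{q=1}$.
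\item Take the disks parametrized by $\varphi^{-1}(r_0)\subset\Rb_\ell$, with the trivial fibration, and make $z_0$ a cylindrical input carrying the Floer datum. Choose perturbation data as in Section \ref{sec:families}. Counting rigid solutions gives a map $\mathcal{CO}:CF\to\mathfrak C^{raw}$. It is a chain map: the ends of the one-dimensional moduli spaces are the breakings in the proof of Lemma \ref{lem:bordism}, together with the breaking of a Floer cylinder at $z_0$.
\end{itemize}

Now insert a cylinder of length $R$ along $\partial D$ in the family $(S^{k-2},r_0,\pi)$, carrying the Floer datum. Conformally this only shrinks $D$ towards $z_0$. Choose data for $R\in[0,\infty]$ which at $R=\infty$ are those of the two counts above, and repeat the proof of Lemma \ref{lem:bordism} with $R$ as the parameter. By Floer's gluing theorem, the ends at $R=\infty$ are counted by $\pm\mathcal{CO}(\psi)$. Hence
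$$[\theta^{raw}]=\pm[\mathcal{CO}(\psi)].$$

It remains to find $\mathcal{CO}(y)_L$. For $\ell=(0,\ldots,k)$ the space $\varphi^{-1}(r_0)$ is a point. So we are counting solutions on one fixed disk, with interior input $y$, with $k$ boundary inputs $e$, and with one output. The unit $e$ is represented by the count of disks with a single output. Gluing these into the $k$ inputs leaves a disk with the interior input $y$ and one output, and this count defines $CO_L(y)$. \qed

\section{Proof of Theorem \ref{thm:trace}}\label{sec:trace}
Let $k=2d\geq4$, and write $\Psi=\Psi(a)$. Cohomology is taken with coefficients in $\Lambda$. For a $\Lambda$-linear map $A$ between cohomology groups, $\dot A$ is obtained by applying $q\,\partial/\partial q$ to its matrix entries in rational bases. Let $j:M\to P$ be the inclusion of the fiber and $j_!$ its Gysin map.

Holomorphic spheres in the fibers of a Hamiltonian fibration define the fiberwise quantum product $*$ on the cohomology of the total space \cite{AS,Kim}. It is linear over the cohomology of the base and natural under pull-back. It involves no negative power of $q$, and it is the cup product at $q=0$.

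\begin{lemma}\label{lem:flat}
There is a $\Lambda$-linear map $U:H^*(P)\to H^*(M)$ such that $Uj_!=id$ and
$$U(c*y)=c_1*U(y)+\dot m_\Psi(j^*y)\qquad\text{for all }y\in H^*(P).$$
\end{lemma}

This is a relative of the compatibility between shift operators and the quantum connection, for which see \cite{Iri}.

\begin{proof}
In Section \ref{sec:Psi} take $B$ to be the torus $T^{k-2}$. Then $E\to B\times S^2$ is a closed symplectic manifold, with an almost complex structure making the projection holomorphic. Every holomorphic sphere lies over some $\{b\}\times S^2$. Let $f\in H^2(E)$ be pulled back from the generator of $H^2(S^2)$. We do not distinguish classes on $P$ from their pull-backs to $E$.

Weight a curve of class $A$ by $q^{c(A)}Q^{f(A)}$, and write the small quantum product of $E$ as
$$y\star z=y*z+Q\,(y\circ z)\mod Q^2.$$
The first term is the fiberwise product, and the second counts sections. A stable map with $f(A)\leq1$ consists of at most one section, which is simple, and of spheres in the monotone fibers. So these invariants are given by pseudocycles. They satisfy associativity and the divisor axiom \cite{MS,FO}.

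Put $\mathsf S(y)=f\circ y$. Since $f(A)=1$ for a section, the divisor axiom gives $c\circ y=\dot{\mathsf S}(y)$. We also have $f*y=fy$ and $f^2=0$. The coefficients of $Q$ in $f\star(y\star f)=y\star(f\star f)$ and in $f\star(c\star y)=c\star(f\star y)$ are therefore
\begin{align}
\mathsf S(fy)+f\,\mathsf S(y)&=y*\mathsf S(f),\label{eq:A1}\\
\mathsf S(c*y)+f\,\dot{\mathsf S}(y)&=\dot{\mathsf S}(fy)+c*\mathsf S(y).\label{eq:A2}
\end{align}
Let $\rho:H^*(E)\to H^*(M)$ restrict to $B\times\{\infty\}\times M$ and integrate over $B$. Then $\rho(fz)=0$, and $\rho(y*z)=j^*y*\rho(z)$ for $y\in H^*(P)$. By definition $\rho\,\mathsf S(f)=\Psi$.

For $y\in H^*(P)$ set $U(y)=\rho\,\mathsf S(y)$. Applying $\rho$ to \eqref{eq:A1} gives $\rho\,\mathsf S(fy)=m_\Psi(j^*y)$, and so $\rho\,\dot{\mathsf S}(fy)=\dot m_\Psi(j^*y)$. Applying $\rho$ to \eqref{eq:A2} now gives the stated identity.

Finally, $\pi$ has degree one, so the pull-back of $j_!z$ to $E$ is the Gysin image of $z$ from a single fiber. Take that fiber over $\{b_0\}\times S^2$. Then $Uj_!$ is the two-point count of sections of $S^2\times M$. This is the Seidel map of the constant loop, which is the identity.
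\end{proof}

In particular $j_!$ is injective, so the Wang sequence of $P$ reduces to
$$0\to H^*(M)\xrightarrow{j_!}H^*(P)\xrightarrow{j^*}H^*(M)\to0.$$
Multiplication by $\epsilon$ is $j_!j^*$. This proves the freeness asserted in the introduction. Choose a rational degree-preserving splitting $s$ of $j^*$, and define $C'$ by
$$c*s(z)=s(c_1*z)+j_!(C'z).$$
The operator $C'$ has degree $2-2d$ and involves no negative power of $q$. Lemma \ref{lem:flat} for $y=s(z)$ reads
$$C'=\dot m_\Psi+[m_{c_1},Us].$$
Let $\Gamma$ be the $\Lambda$-linear operator that multiplies $H^i(M;\Q)$ by $i/2$. Since $m_\Psi$ has degree $2-2d$, we have $\dot m_\Psi=(1-d)m_\Psi-[\Gamma,m_\Psi]$. Every $m_g$ commutes with $m_{c_1}$ and $m_\Psi$, so both commutators have trace zero against it. Therefore
\begin{equation}\label{eq:qtrace}
\tr(C'm_g)=(1-d)\tr(m_\Psi m_g)\qquad\text{for all }g\in QH^*(M).
\end{equation}

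Now take $g$ as in the theorem. In the splitting $s$, write the cup products with $c$ and $g_0$ on $H^*(P;\Q)$ as $X+\epsilon X'$ and $Y+\epsilon Y'$. The left side of \eqref{eq:qtrace} has degree zero, so it is a constant. Both factors are polynomial in $q$, so it can be computed at $q=0$, where it is $\tr(X'Y)$.

The two cup products commute, so $[X',Y]+[X,Y']=0$. Multiply by $\Gamma$ and take the trace, using $[\Gamma,X']=(1-d)X'$ and $[\Gamma,X]=X$. We get $\tr(XY')=(d-1)\tr(X'Y)$. Hence
$$\tau(c\,g_0)=\tr(X'Y)+\tr(XY')=d\tr(X'Y)=-d(d-1)\tr(m_\Psi m_g).$$
If $\Psi$ is nilpotent then so is $m_\Psi m_g$, and the right side vanishes. \qed

\section{Proof of Theorem \ref{thm:CPn}}\label{sec:CPn}
We have $QH^*(\CP^n)=\Q[x^{\pm1}]$, with $x^{n+1}=q^{n+1}$. So $\Psi(a)=0$ for odd $k$. For $k=2d$ we have $\Psi(a)=t\,x^{1-d}$ with $t\in\Q$. Apply Theorem \ref{thm:trace} to the quantum power $g=x^{d-1}$. The right side is $-d(d-1)(n+1)t$.

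If $d>n+1$, then $g_0=0$, and so $t=0$. Also $x^{n+1}\in H^{2n+2}(P;\Q)=0$, so $\nu(a)=0$.

If $d\leq n+1$, then $H^*(P;\Q)$ has the basis $1,x,\ldots,x^n$ over $\Q[\epsilon]/\epsilon^2$, and
$$x^{n+1}=\nu(a)\,\epsilon\,x^{n+1-d}.$$
Cup product with $x^d$ has $d$ diagonal entries equal to $\nu(a)\epsilon$, and the others are zero. As $c=(n+1)x$, the left side of the trace formula is $(n+1)d\,\nu(a)$. In both cases
\begin{equation}\label{eq:PsiCP}
\Psi(a)=-\frac{\nu(a)}{d-1}\,x^{1-d}.
\end{equation}

If $\nu(a)=0$, then $cl_*a=0$ by Theorem \ref{thm:main}(2). If $\nu(a)\neq0$, then $\Psi(a)$ is invertible. So $CO_L(\Psi(a))\neq0$ for any non-zero object $L$, and $cl_*a\neq0$ by Theorem \ref{thm:main}(1). The Clifford torus with its standard spin structure is non-zero by \cite{Cho}.

The characteristic number $\nu$ is a homomorphism to $\mathbb Z$, so the image of $cl_*$ is isomorphic to the image of $\nu$. The group $\pi_k(BPU(n+1))$ is finite unless $k=2d$ with $2\leq d\leq n+1$. In that case it is generated by $\mathbb P(V)$, for a vector bundle $V$ with $c_d(V)=\pm(d-1)!\,\epsilon$, and the projective bundle relation gives $\nu=\mp(d-1)!$. This proves the remaining statements. \qed

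For this generator the coefficient in \eqref{eq:PsiCP} is $\pm(d-2)!$, which is the number found in \cite{Bott}.

\section{Compact groups}\label{sec:groups}
\begin{proof}[Proof of Theorem \ref{thm:groups}]
We use real coefficients. Let $T\subset G$ be a maximal torus, with Lie algebra $\mathfrak t$ and Weyl group $W$, so that $H^*(BG)=\mathbb R[\mathfrak t]^W$. Rationally $BG$ is a product of Eilenberg--MacLane spaces of even degrees at least four. So $k=2d\geq4$, and evaluation on $a$ is a non-zero functional $\alpha$ on invariant polynomials of degree $d$. Extend it by averaging to a $W$-invariant functional on all polynomials of degree $d$.

By \cite{Kir}, $H_G^*(M)$ is free over $H^*(BG)$, and $H^*(P)$ and $H_T^*(M)$ are obtained from it by base change. So for $h\in H^{2d}_G(M)$ we have $\tau(h)=\alpha(\Tr h)$, where $\Tr h\in H^{2d}(BG)$ is the trace of multiplication by $h$. Over the fraction field of $\mathbb R[\mathfrak t]$, the localization theorem identifies $H_T^*(M)$ with the sum of the $H_T^*(Z)$, over the components $Z$ of $M^T$. On each summand, $h$ acts as its restriction $h_Z\in\mathbb R[\mathfrak t]$ to a point, plus a nilpotent operator. Hence
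\begin{equation}\label{eq:loc}
\Tr h=\sum_Z\dim H^*(Z)\cdot h_Z.
\end{equation}
Let $c$ be the equivariant first Chern class. By Theorem \ref{thm:trace}, it suffices to find $g\in H_G^{2d-2}(M)$ with $\alpha(\Tr(cg))\neq0$.

Since $G$ is semisimple, $H_G^2(M)=H^2(M)$. By monotonicity, $c_Z\in\mathfrak t^*$ is then a fixed non-zero multiple of the value of the moment map on $Z$. The moment polytope is the convex hull of these values, and $T$ acts with finite kernel. So the $c_Z$ span $\mathfrak t^*$.

(1) Take $g=c$. By \eqref{eq:loc}, $\Tr(c^2)$ is a positive combination of the squares $c_Z^2$, and so is non-zero. As $G$ is simple it spans $H^4(BG)$, so $\alpha$ does not vanish on it.

(2) Write $M=G/K$ with $T\subset K$, and let $W_K$ be the Weyl group of $K$. Then $H_G^*(M)=\mathbb R[\mathfrak t]^{W_K}$, the class $c$ is a linear form $\lambda$, and \eqref{eq:loc} reads $\Tr h=\sum_{w\in W/W_K}wh$. Thus
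$$\alpha(\Tr(cg))=|W/W_K|\,\alpha(\lambda g).$$
Suppose this is zero for every $W_K$-invariant $g$ of degree $d-1$. Both $\alpha$ and $\lambda$ are $W_K$-invariant, so by averaging $\alpha(\lambda g)=0$ for every polynomial $g$ of that degree. By $W$-invariance, $\alpha((w\lambda)g)=0$ for all $w$ and $g$. The forms $w\lambda$ are the $c_Z$, and they span $\mathfrak t^*$. So $\alpha=0$, a contradiction.

(3) Let $z_1,\ldots,z_m$ be the coordinates in question, with weights $t_1,\ldots,t_m\in\mathfrak t^*$. The moment map of $T$ is a multiple of $\sum|z_i|^2t_i$. The ratio $z_i/z_j$ is a rational function on $M$ of non-zero weight, so at a fixed point at most one $z_i$ is non-zero. Hence, up to a common sign, each $c_Z$ is a non-negative multiple of some $t_i$. By \eqref{eq:loc} and $W$-invariance, $\Tr(c^d)$ is a non-zero multiple of $\sum t_i^d$. Here $2\leq d\leq m$, and this power sum equals $\pm d\,c_d$ modulo decomposables. So $\alpha$ does not vanish on it, and $g=c^{d-1}$ works.
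\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
(1) Torsion lies in the kernel by Proposition \ref{prop:rational}. If $a$ has infinite order, then $\Psi(a)$ is not nilpotent. So $CO_L(\Psi(a))\neq0$ for some $L$, and Theorem \ref{thm:main}(1) applies.

For a toric Fano manifold, the complexified quantum cohomology at $q=1$ is the Jacobian ring of the disk potential of the monotone fiber. Each critical point is a local system that makes the fiber a non-zero object, and $CO_L$ is evaluation at that point \cite{FOOO,Smi}. Full support follows from the Nullstellensatz.

(2) Use product perturbation data on $P\times\overline M$. The second factor contributes the Seidel element of the constant loop, so the quantum class is $\Psi(a)\otimes1$. The diagonal $\Delta$ is an object, and under the isomorphism $HF(\Delta,\Delta)\cong H^*(M;\K)$ one has $CO_\Delta(y\otimes1)=y|_{q=1}$, see \cite{LZ}. A non-zero homogeneous class stays non-zero at $q=1$. The two parts of Theorem \ref{thm:main} now identify the kernel with $\ker\Psi$. Finally, $G/T$ is simply connected and spin, and Theorem \ref{thm:groups}(2) applies to it.
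\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gr}]
A non-zero class $a$ is given by a vector bundle $V$ with $c_d(V)=\gamma\epsilon$, $\gamma\neq0$, and $P=Gr(r,V)$. Work over $\mathbb C$, at $q=1$. Let $x_1,\ldots,x_r$ be the Chern roots of the dual tautological bundle, so that $c=n\sum x_i$. By \cite{AS,Kim}, the fiberwise quantum cohomology of $P$ is generated over $\mathbb C[\epsilon]/\epsilon^2$ by the coefficients of $\prod(t-x_i)$, subject only to the condition that this polynomial divide
$$t^n+\gamma\epsilon\,t^{n-d}+(-1)^r.$$
Put $\zeta_i=\exp(\pi\sqrt{-1}\,(r+1-2i)/n)$. The elements $\zeta_i-\frac\gamma n\zeta_i^{1-d}\epsilon$, $1\leq i\leq r$, are roots of the last polynomial, distinct modulo $\epsilon$. Substituting them for the $x_i$ defines a homomorphism $\widetilde\chi$ to $\mathbb C[\epsilon]/\epsilon^2$, with
$$\widetilde\chi(c)=w+\epsilon w',\qquad w=n\sum\zeta_i,\qquad w'=-\gamma\sum\zeta_i^{1-d}.$$
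Write $\widetilde\chi\circ s=\chi+\epsilon\chi'$, in the notation of Section \ref{sec:trace}.

The quantum cohomology of the fiber is semisimple. Its characters correspond to the $r$-element sets of roots of $t^n+(-1)^r$, and our set is the only one whose sum has maximal real part. So $w$ is the largest real eigenvalue of $m_{c_1}$, and it is simple. Let $p$ be the idempotent belonging to $\chi$. The coefficient of $\epsilon$ in $\widetilde\chi(c*s(p))=\widetilde\chi(c)\widetilde\chi(s(p))$ gives $\chi(C'p)=w'$. Equation \eqref{eq:qtrace} with $g=p$ says that $\chi(C'p)=(1-d)\chi(\Psi(a))$. Hence
$$\chi(\Psi(a))=\frac{\gamma}{d-1}\cdot\frac{\sin(\pi r(d-1)/n)}{\sin(\pi(d-1)/n)}\neq0.$$
By Castronovo \cite{Cas}, the Gelfand--Cetlin torus supports a non-zero object $L$ with $w(L)=w$. Since $CO_L(c_1)=w(L)\cdot1$, see \cite[Section 2]{She}, and the eigenvalue is simple, we get $CO_L=\chi\cdot1$. Theorem \ref{thm:main}(1) finishes the proof.
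\end{proof}

\appendix
\section{Homotopy groups of the space of $\infty$-categories}\label{app}
Let $\mathcal A$ be a strictly unital $A_\infty$ category over $\K$, let $\mathcal C=N\mathcal A$, and let $\mathcal C^\simeq$ be its maximal Kan subcomplex. The component of $\mathcal C$ in $\mathbb S$ is $B\Aut(\mathcal C)$. For $k\geq3$, evaluation at an object $L$ gives
$$ev_L:\pi_k(\mathbb S,\mathcal C)=\pi_{k-1}\Aut(\mathcal C)\to\pi_{k-1}(\mathcal C^\simeq,L)\cong H^{2-k}\hom(L,L).$$
In the last isomorphism, a cocycle $z$ corresponds to the $(k-1)$-simplex with boundary constant at $L$ and with $f_{[k-1]}=z$. By \eqref{eq:nerve}, homotopy of such simplices amounts to adding a coboundary, and the group law is addition.

\begin{proposition}\label{prop:rational}
For $k\geq3$, the group $\pi_k(\mathbb S,\mathcal C)$ is a rational vector space.
\end{proposition}
\begin{proof}
Let $\mathcal D$ be the nerve of the dg category of $\mathcal A$-modules. It is a stable $\infty$-category \cite{Fao}, and the Yoneda functor $\iota:\mathcal C\to\mathcal D$ is fully faithful. So
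$$\pi_k(\mathbb S,\mathcal C)=\pi_{k-2}(\Map(\iota,\iota),id)\cong\pi_0\Map(\iota[k-2],\iota),$$
with mapping spaces taken in the stable $\infty$-category of functors $\mathcal C\to\mathcal D$. For an integer $m\neq0$, the endomorphism $m\cdot id$ of $\iota$ is an equivalence on each object, hence an equivalence. So multiplication by $m$ is bijective on the last group.
\end{proof}

\end{document}
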